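# A short proof of the existence criteria for Lane–Emden equations with a Hardy potential and measure data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkikas and Nguyen characterized the solvability of $-\Delta u-\mu\delta^{-2}u=u^p+\tau$, $u|_{\partial\Omega}=\nu$, by capacity conditions and by pointwise inequalities. We give a short direct proof for all $p>1$ and $0<\mu\le 1/4$. It replaces the Kalton–Verbitsky theory by one linear recursion over concentric balls. We also prove the accompanying results: the constant $1/(p-1)$, existence for $p<1$, and the subcritical a priori estimate.

## 1. Statement and background

Let $\Omega\subset\mathbb R^N$, $N\ge3$, be a bounded $C^2$ domain, let $\delta=\operatorname{dist}(\cdot,\partial\Omega)$, and let $L_\mu=\Delta+\mu\delta^{-2}$. As in [GN], assume that $0<\mu\le\frac14$ and that the first eigenvalue $\lambda_1$ of $-L_\mu$ is positive. Put
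$$\alpha=\tfrac12\big(1+\sqrt{1-4\mu}\big)\in[\tfrac12,1),\qquad p_\mu=\frac{N+\alpha}{N+\alpha-2}.$$
All measures are nonnegative. We write $\|\eta\|$ for the mass of $\eta$ and $\eta_E$ for its restriction to $E$.

Let $\tau$ be a measure on $\Omega$ with $\int\delta^\alpha d\tau<\infty$, and let $\nu$ be a finite measure on $\partial\Omega$. For $\sigma,\varrho>0$, consider nonnegative weak solutions of
$$-L_\mu u=u^p+\sigma\tau\ \text{ in }\Omega,\qquad \operatorname{tr}u=\varrho\nu. \tag{1}$$

### The linear setting

Let $G$ and $K$ denote the Green and Martin kernels of $-L_\mu$, and also the corresponding operators. By [FMT] and [GkV],
$$G(x,y)\approx\min\Big\{\frac1{|x-y|^{N-2}},\frac{\delta(x)^\alpha\delta(y)^\alpha}{|x-y|^{N-2+2\alpha}}\Big\},\qquad K(x,z)\approx\frac{\delta(x)^\alpha}{|x-z|^{N-2+2\alpha}}, \tag{2}$$
and the first eigenfunction satisfies $\varphi=\lambda_1G\varphi\approx\delta^\alpha$.

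The linear problem with data $(\tau,\nu)$ has the unique weak solution $G\tau+K\nu$ [GkV, §3]. Hence a weak solution of (1) is exactly a function $u\ge0$ with $u,u^p\in L^1(\delta^\alpha dx)$ and
$$u=G[u^p]+h\quad\text{a.e.},\qquad h:=\sigma G\tau+\varrho K\nu. \tag{3}$$
It is positive whenever the data are not both zero.

### The capacities

Let $p>1$ and $p'=p/(p-1)$. For $x,z\in\overline\Omega$ set
$$\mathcal N(x,z)=\frac{|x-z|^{2-N}}{\max\{|x-z|,\delta(x),\delta(z)\}^{2\alpha}},\qquad dm=\delta^{(p+1)\alpha}\,1_\Omega\,dx,$$
and write $\mathcal N\eta=\int\mathcal N(\cdot,z)\,d\eta(z)$. For $E\subset\overline\Omega$ define
$$\operatorname{Cap}(E)=\inf\Big\{\int f^{p'}dm:\ f\ge0,\ \mathcal N[fm]\ge1\text{ on }E\Big\}.$$

Put $n=N-1$ and $\theta=1-\alpha+\frac{1+\alpha}p$, so that $0<\theta<2\le n$. The Bessel capacity $C_{\theta,p'}$ on $\mathbb R^n$ is defined in the same way, using the Bessel kernel $\mathcal B_\theta$ and Lebesgue measure. Cover $\partial\Omega$ by finitely many compact sets $\Gamma_i\subset\partial\Omega$, each contained in the domain of a chart $T_i$ that maps onto the unit ball and flattens the boundary. Following [BHNV], set
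$$\operatorname{Cap}^{\partial\Omega}(F)=\sum_iC_{\theta,p'}\big(T_i(F\cap\Gamma_i)\big).$$

### The results

The main theorem of [GN] is the following characterization.

**Theorem 1** ([GN, Theorem C]). *For $p>1$ the following are equivalent.*

* **(a)** *For some $C$ and all Borel sets $E\subset\overline\Omega$ and $F\subset\partial\Omega$,*
$$\int_E\delta^\alpha d\tau\le C\operatorname{Cap}(E),\qquad \nu(F)\le C\operatorname{Cap}^{\partial\Omega}(F).$$
* **(b)** *For some $C$, we have $G[(G\tau)^p]\le C\,G\tau$ and $G[(K\nu)^p]\le C\,K\nu$ a.e.*
* **(c)** *Problem (1) has a solution for all sufficiently small $\sigma,\varrho>0$.*

We also prove its quantitative companion.

**Theorem 2** ([GN, Theorem B]). *Let $p>0$.*

* **(i)** *If $p<p_\mu$, then (b) holds.*
* **(ii)** *If (b) holds, then (1) has a solution with $h\le u\le Ch$. This holds for small $\sigma,\varrho$ if $p>1$, and for all $\sigma,\varrho$ if $p<1$.*
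* **(iii)** *If $p>1$ and (1) has a solution, then $G[w^p]\le w/(p-1)$ for each of $w=G[\sigma\tau]$, $K[\varrho\nu]$ and $h$.*
* **(iv)** *If $p<p_\mu$, every solution satisfies $h\le u\le2h+C\delta^\alpha$ a.e. The constant is independent of $u$, unless $p=\lambda_1=1$ and $h=0$.*

Two details are made explicit here. In (iii), the constant refers to the actual data $\sigma\tau,\varrho\nu$; the proof in [GN] normalizes the parameters to $1$. In (iv), the exception is unavoidable, since in that case every $t\varphi$, $t>0$, is a solution.

### Previous proofs and what is new

In [GN], Theorem 1 is deduced from results of Bidaut-Véron, Hoang, Nguyen and Véron [BHNV]. These rest on a quoted inequality of Wolff type and on a theorem of Kalton and Verbitsky [KV, Theorem 1.4]. The latter is developed over Sections 2–5 of [KV], through a Banach space of solutions, asymptotics of nonlinear iterates, an "infinitesimal inequality", weighted norm inequalities and capacities of quasi-metric balls. I know of no shorter route to Theorem 1 in the literature.

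For Theorem 2, [GN] also uses a 3G inequality, a concavity argument and an $L^s$ bootstrap. The constant $1/(p-1)$ goes back to Brezis and Cabré [BC]. Grigor'yan and Verbitsky [GrV] derive it from the domination principle by an infinite iteration and comparison with an ODE.

The new contribution is the proof, which makes four simplifications.

1. The hard implication, from capacities to pointwise bounds, becomes a recursion $J_{j+1}\le\frac12J_j+(\text{data})$ (Lemma 4). None of the machinery of [KV] is needed.
2. The same lemma gives the whole subcritical theory, without a 3G inequality or a bootstrap.
3. The constant $1/(p-1)$ comes from one integration over level sets.
4. The Wolff-type inequality is proved, in a few lines (Lemma 7).

Several ideas are borrowed. The maximal function argument in Lemma 5 is that of Phuc and Verbitsky [PV]; see also [BNV]. Testing conditions and the splitting of potentials into near and far parts appear in [MV, KV], and the absorption in Lemma 4 imitates Campanato's iteration. Lemmas 3 and 6 are standard. The proof of Lemma 7 is modelled on the Garsia–Neveu martingale lemma [Ga]. The reduction to charts follows [BHNV].

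Besides the linear theory and the minimum principle, we quote only the following textbook facts.

* **Maximal theorem** [Ma, Theorem 2.19]. For a finite measure $\lambda$ on $\mathbb R^N$ and $p>1$, the operator $M_\lambda g(x)=\sup_r\lambda(B(x,r))^{-1}\int_{B(x,r)}|g|\,d\lambda$ is bounded on $L^p(\lambda)$.
* **Dual definition of capacity** [AH, Theorem 2.5.1]. For compact $F$, $\operatorname{Cap}(F)^{1/p'}$ is the supremum of $\|\eta\|$ over measures $\eta$ on $F$ with $\|\mathcal N\eta\|_{L^p(m)}\le1$. The same holds for $C_{\theta,p'}$ with the constraint $\|\mathcal B_\theta*\eta\|_p\le1$.
* **Bessel kernel** [AH, §1.2]. $\mathcal B_\theta$ is comparable to $|x|^{\theta-n}$ on bounded sets and decays exponentially.

Constants implicit in $\lesssim$ and $\approx$ depend only on $\Omega$, its charts, $\mu$ and the exponents.

## 2. One kernel for both data

Let $P(x,z)=G(x,z)/\delta(z)^\alpha$ for $z\in\Omega$, and $P(x,z)=K(x,z)$ for $z\in\partial\Omega$. Then $G\tau=P[\delta^\alpha\tau]$ and $K\nu=P\nu$.

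Since $\delta$ is 1-Lipschitz, $\max\{\delta(x)\delta(z),|x-z|^2\}\approx(|x-z|+\delta(x))^2$. So (2) says
$$\frac{P(x,z)}{\delta(x)^\alpha}\approx\mathcal N(x,z)\approx k_x(|x-z|),\qquad k_x(r):=r^{2-N}(r+\delta(x))^{-2\alpha}. \tag{4}$$
For finite measures $\eta$ on $\overline\Omega$, it follows that
$$P\eta\gtrsim\|\eta\|\delta^\alpha,\qquad G[1]\lesssim\delta^\alpha,\qquad \|P\eta\|_{L^q(\delta^\alpha dx)}\lesssim\|\eta\|\quad(0<q<p_\mu). \tag{5}$$
The first bound holds because $\Omega$ is bounded. The second holds because $G(x,y)\lesssim\delta(x)^\alpha|x-y|^{2-N-\alpha}$. For the third, we may assume $q\ge1$. Then
$$P(x,z)^q\delta(x)^\alpha\lesssim|x-z|^{\alpha-q(N+\alpha-2)}.$$
The exponent exceeds $-N$, so Minkowski's inequality gives the bound.

For $p>1$, we say that a finite measure $\omega$ on $\overline\Omega$ satisfies the *testing condition* with constant $A$ if
$$\int(\mathcal N\omega_E)^p\,dm\le A\,\omega(E)\qquad\text{for all Borel }E\subset\overline\Omega. \tag{T}$$
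By (4), the left side is comparable to $\int(P\omega_E)^p\delta^\alpha dx$.

## 3. Pointwise bound ⇒ solution ⇒ testing ⇒ pointwise bound

**Lemma 3.** *Theorem 2(ii) holds.*

*Proof.* By (b), $G[h^p]\le ah$ with $a=2^pC\max\{\sigma^{p-1},\varrho^{p-1}\}$. Choose $L$ with $1+aL^p\le L$. If $p>1$, then $L=2$ works for small $\sigma,\varrho$. If $p<1$, any large $L$ works.

The iterates $u_0=h$, $u_{j+1}=G[u_j^p]+h$ increase and stay below $Lh$. Their limit $u$ satisfies (3). By (5), $u\le Lh\in L^1(\delta^\alpha dx)$, and the finiteness a.e. of $G[u^p]$ forces $u^p\in L^1(\delta^\alpha dx)$. ∎

The next lemma is the main step.

**Lemma 4.** *If $p>1$ and $\omega$ satisfies (T), then $G[(P\omega)^p]\lesssim A\,P\omega$ in $\Omega$.*

*Proof.* Fix $x\in\Omega$. Write $k=k_x$, $B_r=B(x,r)\cap\overline\Omega$ and $r_0=2\operatorname{diam}\Omega$.

For $r\le r_0$, we have $\delta\le r+\delta(x)$ on $B_r$. By the interior cone condition, $B_r$ contains a ball of radius $\approx r$ on which $\delta\approx r+\delta(x)$. Hence $k(r)m(B_r)\approx r^2(r+\delta(x))^{(p-1)\alpha}$, and so
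$$k(r)\,m(B_r)\lesssim(r/R)^2\,k(R)\,m(B_R)\qquad(r\le R\le r_0). \tag{6}$$

Let $2r\le R\le r_0$. If $y\in B_r$, $y'\in B_R$ and $z\notin B_R$, then $|y'-z|\le2|x-z|\le4|y-z|$. By symmetry, $\mathcal N(y,z)\approx k_z(|y-z|)$, so $\mathcal N(y,z)\lesssim\mathcal N(y',z)$. Therefore
$$\mathcal N\omega\le\mathcal N\omega_{B_R}+C\inf_{B_R}\mathcal N\omega\qquad\text{on }B_r.$$
Raise this to the power $p$, integrate over $B_r$, and use (T):
$$\int_{B_r}(\mathcal N\omega)^pdm\lesssim A\,\omega(B_R)+\frac{m(B_r)}{m(B_R)}\int_{B_R}(\mathcal N\omega)^pdm.$$
Put $J(r)=k(r)\int_{B_r}(\mathcal N\omega)^pdm$. Multiplying by $k(r)$ and using (6), we get
$$J(r)\le C_0A\,k(r)\,\omega(B_R)+C_0(r/R)^2J(R).$$
Fix $\varepsilon\le\frac12$ with $C_0\varepsilon^2\le\frac12$, and let $r_j=\varepsilon^jr_0$. Since $2k(r_j)\le k(r_{j+1})\lesssim k(r_j)$,
$$J(r_{j+1})\le\tfrac12J(r_j)+CA\,k(r_j)\,\omega(B_{r_j}).$$
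Also $J(r_0)\le A\,k(r_0)\,\omega(B_{r_0})$, by (T) with $E=\overline\Omega$. Iterating and summing the geometric series gives
$$\sum_jk(r_j)\int_{B_{r_j}}(\mathcal N\omega)^pdm\lesssim A\sum_jk(r_j)\,\omega(B_{r_j}).$$
The numbers $k(r_j)$ grow geometrically, so $\sum_jk(r_j)1_{B_{r_j}}(z)\approx\mathcal N(x,z)$. The last inequality therefore reads
$$\mathcal N[(\mathcal N\omega)^pm](x)\lesssim A\,\mathcal N\omega(x).$$
Multiply by $\delta(x)^\alpha$ and use (4). ∎

**Lemma 5.** *If $p>1$ and (1) has a solution $u$, then $\omega=\sigma\delta^\alpha\tau+\varrho\nu$ satisfies (T).*

*Proof.* By (3), $u=P\lambda$ for the finite measure $\lambda=u^p\delta^\alpha dx+\omega$. Write $\omega_E=g\lambda$ with $0\le g\le1$. For any measure $\eta$,
$$\int k_x(|x-z|)\,d\eta(z)=\int_0^\infty\eta(B(x,r))\,|k_x'(r)|\,dr.$$
Comparing $\eta=g\lambda$ with $\eta=\lambda$ and using (4), we get $P\omega_E\lesssim(M_\lambda g)\,u$ a.e. The maximal theorem now gives
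$$\int(P\omega_E)^p\delta^\alpha dx\lesssim\int(M_\lambda g)^pu^p\delta^\alpha dx\le\int(M_\lambda g)^pd\lambda\lesssim\int g^pd\lambda\le\omega(E).\qquad∎$$

## 4. Testing and capacities

**Lemma 6.** *A finite measure $\omega$ satisfies (T) for some $A$ if and only if $\omega\le C\operatorname{Cap}$ on Borel sets for some $C$.*

*Proof.* Assume (T), and let $f\ge0$ satisfy $\mathcal N[fm]\ge1$ on $E$. Then
$$\omega(E)\le\int f\,\mathcal N\omega_E\,dm\le\|f\|_{L^{p'}(m)}(A\,\omega(E))^{1/p}.$$
Hence $\omega(E)\le A^{p'-1}\operatorname{Cap}(E)$.

Conversely, let $f\ge0$ with $\|f\|_{L^{p'}(m)}\le1$. The set $\{\mathcal N[fm]>t\}$ has capacity at most $t^{-p'}$. Thus
$$\int f\,\mathcal N\omega_E\,dm=\int_E\mathcal N[fm]\,d\omega\le\int_0^\infty\min\{\omega(E),Ct^{-p'}\}\,dt=p\,C^{1/p'}\omega(E)^{1/p}.$$
Taking the supremum over $f$ gives (T). ∎

To identify $\operatorname{Cap}$ on the boundary, we need a form of the Wolff and Muckenhoupt–Wheeden inequalities (see [AH] for the classical versions). Put $b=N-2+2\alpha\ge n$ and $\gamma=\theta+b-n>0$.

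**Lemma 7.** *For a finite measure $\eta$ on $\mathbb R^n$, let $f_t(x)=t^\gamma\int(t+|x-y|)^{-b}d\eta(y)$. Then*
$$\int_{\mathbb R^n}\Big(\int_0^1f_t\,\frac{dt}t\Big)^pdx\approx\int_{\mathbb R^n}\int_0^1f_t^p\,\frac{dt}t\,dx.$$

*Proof.* Assume $\eta\neq0$, and set
$$f^*=\sup_{0<t\le1}f_t,\qquad S_t=\int_t^1f_s\frac{ds}s,\qquad R_t=\int_0^tf_s\frac{ds}s.$$
Since $f_s\approx f_t$ for $t/2\le s\le t$, we have $f^*\lesssim S_0$ and $(f^*)^p\lesssim\int_0^1f_t^p\frac{dt}t$. The first bound gives the inequality $\gtrsim$. By the second, it remains to show $\|S_0\|_p\lesssim\|f^*\|_p$.

We have $R_t=\kappa_t*\eta$, where
$$\kappa_t(x)=\int_0^t\frac{s^\gamma}{(s+|x|)^b}\frac{ds}s\approx\begin{cases}|x|^{\theta-n},&|x|\le3t,\\ t^\gamma|x|^{-b},&|x|\ge t.\end{cases} \tag{7}$$
Considering $|x|\le2t$ and $|x|>2t$ separately, we see that the mean of $\kappa_t$ over $B(x,t)$ is $\lesssim t^\gamma(t+|x|)^{-b}$. So the mean of $R_t$ over $B(x,t)$ is $\lesssim f_t(x)$.

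Let $w_t=S_t^{p-2}f_t$ for $0<t<1$. Since $f_s(x)\approx f_s(x')$ whenever $|x-x'|\le t\le s$, the value $w_t(x)$ is comparable to the mean of $w_t$ over $B(x,t)$. Moving this mean onto $R_t$ by Fubini's theorem gives
$$\int w_tR_t\,dx\lesssim\int w_tf^*\,dx. \tag{8}$$

In the identity $a^p=p(p-1)\int_0^as^{p-2}(a-s)\,ds$, take $a=S_\varepsilon$ and substitute $s=S_t$. Since $S_\varepsilon-S_t\le R_t$, this gives $S_\varepsilon^p\lesssim\int_\varepsilon^1w_tR_t\frac{dt}t$. By (8),
$$\int S_\varepsilon^p\,dx\lesssim\int f^*\int_\varepsilon^1w_t\frac{dt}t\,dx=\frac1{p-1}\int f^*S_\varepsilon^{p-1}dx.$$
As $bp>n$, we have $S_\varepsilon\in L^p$. Hölder's inequality then gives $\|S_\varepsilon\|_p\lesssim\|f^*\|_p$. Let $\varepsilon\downarrow0$. ∎

**Lemma 8.** *For compact $F\subset\partial\Omega$, we have $\operatorname{Cap}(F)\approx\operatorname{Cap}^{\partial\Omega}(F)$.*

*Proof.* By monotonicity and subadditivity, $\operatorname{Cap}(F)\approx\sum_i\operatorname{Cap}(F\cap\Gamma_i)$. Let $\eta$ be a finite measure on $\Gamma_i$, let $\eta'$ be its image in $\mathbb R^n$ under $T_i$, and form $f_t$ from $\eta'$. By the dual definition of capacity, it suffices to prove
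$$\int(\mathcal N\eta)^pdm\approx\int_{\mathbb R^n}\int_0^1f_t^p\frac{dt}t\,dx\approx\|\kappa_1*\eta'\|_p^p\approx\|\mathcal B_\theta*\eta'\|_p^p.$$
The middle comparison is Lemma 7. All four quantities are $\gtrsim\|\eta\|^p$, so in the other two comparisons we may ignore errors $O(\|\eta\|^p)$.

For the first, note that $\mathcal N(y,z)=|y-z|^{-b}$ when $z\in\partial\Omega$, and that $\gamma p-1=(p+1)\alpha$. On a fixed neighbourhood of $\Gamma_i$, the chart $T_i(y)=(x,t)$ is bi-Lipschitz and $\delta(y)\approx t$. So the corresponding parts of the two integrals are comparable. The remaining parts are $O(\|\eta\|^p)$, since $bp>n$.

For the last, (7) shows that $\kappa_1\approx\mathcal B_\theta$ on the unit ball. Outside it both kernels lie in $L^p$, so those parts contribute $O(\|\eta\|^p)$. ∎

### Proof of Theorem 1

By Lemma 8 and the inner regularity of $\nu$, condition (a) says that both $\delta^\alpha\tau$ and $\nu$ are bounded by a multiple of $\operatorname{Cap}$. By Lemma 6, this is equivalent to:

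**(t)** *Both $\delta^\alpha\tau$ and $\nu$ satisfy (T).*

Lemma 4 gives (t) ⇒ (b). Lemma 3 gives (b) ⇒ (c). Lemma 5, applied to sets $E\subset\Omega$ and $E\subset\partial\Omega$, gives (c) ⇒ (t). ∎

## 5. Proof of Theorem 2

Part (ii) is Lemma 3.

**Parts (i) and (iv).** Fix $q$ with $\max\{1,p\}<q<p_\mu$. By (5), every finite measure $\eta$ satisfies
$$\int(P\eta_E)^q\delta^\alpha dx\lesssim\eta(E)^q\le\|\eta\|^{q-1}\eta(E).$$
Lemma 4 with exponent $q$ then gives $G[(P\eta)^q]\lesssim\|\eta\|^{q-1}P\eta$. Since $s^p\le\varepsilon s^q+C_\varepsilon$ and $G[1]\lesssim\delta^\alpha$, for every $\varepsilon>0$ we obtain
$$G[(P\eta)^p]\le\varepsilon\|\eta\|^{q-1}P\eta+C_\varepsilon\delta^\alpha. \tag{9}$$
For $\eta\ne0$ we have $\delta^\alpha\lesssim P\eta/\|\eta\|$. Taking $\eta=\delta^\alpha\tau$ and $\eta=\nu$ proves (i).

For (iv), write $u=P\lambda$ with $\lambda=u^p\delta^\alpha dx+\omega$, as in Lemma 5. Let $M>\|\lambda\|$, and apply (9) to $\lambda$ with $\varepsilon=\frac12M^{1-q}$. This gives $u\le h+\frac12u+C_M\delta^\alpha$, and hence
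$$h\le u\le2h+2C_M\delta^\alpha\quad\text{a.e.}$$

It remains to choose $M$ independently of $u$. By (5),
$$\|\lambda\|-\|\omega\|=\int(P\lambda)^p\delta^\alpha dx\approx\|\lambda\|^p.$$
For both $p>1$ and $p<1$, this bounds $\|\lambda\|$ in terms of $\|\omega\|$. For $p=1$, integrating (3) against $\varphi$ gives
$$(1-\lambda_1^{-1})\int u\varphi\,dx=\int h\varphi\,dx.$$
This bounds $\|\lambda\|$ if $\lambda_1\ne1$, and forces $h=0$ if $\lambda_1=1$.

**Part (iii).** We use the classical domination principle: *if $f\ge0$ and $Gf\le P\eta$ a.e. on $\{f>0\}$, then $Gf\le P\eta$ in $\Omega$.*

Here is its proof. By monotone convergence, we may assume that $f$ is bounded and vanishes off a compact set $Z\subset\Omega$ on which the inequality holds everywhere. Let $D$ be a smooth domain with $Z\subset D\Subset\Omega$. The Green potential $G^Df\le Gf$ is continuous, vanishes on $\partial D$, and is $L_\mu$-harmonic in $D\setminus Z$. The function $P\eta$ is lower semicontinuous and $L_\mu$-superharmonic. The minimum principle holds in $D\setminus Z$, because $\Omega$ carries a positive $L_\mu$-harmonic function. It gives $G^Df\le P\eta$. Now let $D\uparrow\Omega$.

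Let $w$ be one of the three potentials in (iii). We may assume $w\not\equiv0$. Then $0<w\le u<\infty$ and $G[u^p]\le u-w$ a.e. For $t>1$, we have $u-w\le(t-1)w$ on $\{u\le tw\}$. The domination principle therefore gives
$$G\big[u^p1_{\{u\le tw\}}\big]\le(t-1)\,w\qquad\text{in }\Omega.$$
Integrate this against $p\,t^{-p-1}dt$ over $(1,\infty)$. Since $u^p\int_{u/w}^\infty p\,t^{-p-1}dt=w^p$, the result is
$$G[w^p]\le w\int_1^\infty(t-1)\,p\,t^{-p-1}dt=\frac w{p-1}.\qquad∎$$

**Remark.** The capacity criterion for systems [GN, Theorem F] follows at once. Consider
$$u=G[v^p]+h,\qquad v=G[u^{\tilde p}]+\tilde h,\qquad p,\tilde p>1,$$
where $\tilde h=\tilde\sigma G\tilde\tau+\tilde\varrho K\tilde\nu$, and suppose both pairs of data satisfy (a) for both exponents. Put $H=h+\tilde h$. By (b), for small parameters we have $G[(2H)^p]\le H$ and $G[(2H)^{\tilde p}]\le H$. Monotone iteration then gives a solution with $h\le u\le2H$ and $\tilde h\le v\le2H$. The other results on systems in [GN] (Theorems E, G and H) are not treated here.
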